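\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\He}{{\rm He}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A strong Gaussian approximation for nested Karlin's occupancy scheme with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balls are thrown independently into a hierarchy of boxes, in which every box is divided into countably many boxes of the next generation. Let $\cK_n^{(j)}$ be the number of boxes of generation $j$ that are hit by the first $n$ balls. We prove that, whatever the hitting probabilities are, the field $(\cK_n^{(j)}-\E\cK_n^{(j)})_{n\le N,\,j\le J}$ can be coupled with an explicit Gaussian field so that their uniform distance is at most $C(\log M)^8$ with probability at least $1-1/M$. Here $M\geq 3$ is any upper bound for $\E\cK_N^{(J)}$, and $C$ is an absolute constant. In particular, all generations are approximated simultaneously with error $O((\log N)^8)$. As an application, for the nested Karlin scheme generated by a nonlattice distribution we obtain functional limit theorems in the generations of order $\log n$, without any regular variation. There are four regimes, and in all of them neighboring generations remain dependent in the limit.
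\end{abstract}

\noindent Key words: functional limit theorem; infinite occupancy; Koml\'os--Major--Tusn\'ady approximation; nested hierarchy; profile of a trie

\noindent 2020 Mathematics Subject Classification: Primary: 60F17; Secondary: 60C05, 60G15

\section{Introduction}

\subsection{Definition of the model}

By a {\it box} we mean a finite word $r\in\bigcup_{j\ge0}\N^j$. Its length $|r|$ is its {\it generation}, and $r|i$ denotes its prefix of length $i$. The boxes carry {\it weights} $p_r\ge 0$, about which we assume only that
\begin{equation}\label{eq:weights}
p_\varnothing=1\qquad\text{and}\qquad p_r=\sum_{k\ge1}p_{rk}\quad\text{for every }r.
\end{equation}
We identify $r$ with the set of infinite words that begin with $r$. There is a unique probability measure $P$ on $\Omega:=\N^\N$ with $P(r)=p_r$ for all $r$. The {\it balls} $\xi_1,\xi_2,\ldots$ are independent points of $\Omega$ with law $P$.

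In the {\it deterministic} scheme the $n$th ball arrives at time $n$. We write $\cK_n^{(j)}$ for the number of boxes of generation $j$ that contain at least one of $\xi_1,\ldots,\xi_n$. In the {\it Poissonized} scheme the balls arrive at the jump times $S_1<S_2<\ldots$ of an independent unit rate Poisson process $\pi$, and we put $K_t^{(j)}:=\cK^{(j)}_{\pi(t)}$.

The first generation alone is the occupancy scheme of Karlin \cite{Karlin}. If $p_{rk}=p_rp_k$ for all $r$ and $k$, we obtain the {\it nested Karlin scheme generated by} $(p_k)_{k\in\N}$, which was studied by Iksanov, Kabluchko and Kotelnikova \cite{IKK}. Condition \eqref{eq:weights} also covers every realization of a nested scheme in random environment, and tries built from independent strings emitted by an arbitrary source.

It is shown in \cite{IKK} that, for Weibull-like $(p_k)$, any fixed number of generations obey a joint functional central limit theorem. We prove that Gaussian behavior requires neither regular weights nor fixed generations. The whole field is always close to a Gaussian field, and the error is a power of the logarithm of the mean number of occupied boxes.

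\subsection{Main results}

For $j\in\N$ and $t\ge0$, put
$$\Phi_j(t):=\E K_t^{(j)}=\sum_{|r|=j}(1-\ee^{-tp_r}),\qquad \Phi_\infty(t):=t.$$
Disjoint boxes are filled independently in the Poissonized scheme. Hence, for $i\le j$,
\begin{equation}\label{eq:R}
R_{i,j}(s,t):={\rm Cov}\,(K_s^{(i)},K_t^{(j)})=\sum_{|r|=j}\ee^{-sp_{r|i}-tp_r}\big(\ee^{(s\wedge t)p_r}-1\big).
\end{equation}
Let $G$ and $\cG$ be centered Gaussian fields, continuous in time, such that, for $i\le j$,
\begin{equation}\label{eq:cov}
\E G_s^{(i)}G_t^{(j)}=R_{i,j}(s,t),\qquad \E \cG_s^{(i)}\cG_t^{(j)}=R_{i,j}(s,t)-(s\wedge t)\Phi_i'(s)\Phi_j'(t).
\end{equation}
They are constructed in Theorem \ref{thm:repr}. Throughout the paper $C$ denotes absolute constants, whose values may change from line to line. In particular, $C$ never depends on the weights. Theorem \ref{thm:poisson} deals with the Poissonized scheme and Theorem \ref{thm:det} with the deterministic one.

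\begin{thm}\label{thm:poisson}
Assume \eqref{eq:weights}. Let $N>0$, $J\in\N\cup\{\infty\}$ and $M\ge\max(3,\Phi_J(N))$. Then $K$ and $G$ can be defined on a common probability space so that
$$\Prob\Big\{\sup_{0\le t\le N}\ \sup_{j\in\N,\,j\le J}\big|K_t^{(j)}-\E K_t^{(j)}-G_t^{(j)}\big|>C(\log M)^8\Big\}\le\frac1M.$$
\end{thm}

\begin{thm}\label{thm:det}
Under the same assumptions, $\cK$ and $\cG$ can be defined on a common probability space so that
$$\Prob\Big\{\max_{0\le n\le N}\ \sup_{j\in\N,\,j\le J}\big|\cK_n^{(j)}-\E \cK_n^{(j)}-\cG_n^{(j)}\big|>C(\log M)^8\Big\}\le\frac1M.$$
\end{thm}

\begin{rem}
The choice $J=\infty$, $M=N\ge 3$ is always allowed. It gives the error $O((\log N)^8)$ in all generations at once. Since $C$ is absolute, both theorems also hold conditionally on an arbitrary random environment.

When few boxes are occupied, the error is much smaller. For instance, let the scheme be generated by $p_k=c\exp(-k^\alpha)$ with $\alpha\in(0,1)$, and fix $J$. The error is then $O((\log\log N)^8)$, whereas the fluctuations in generation $j$ are of order $(\log N)^{(j/\alpha-1)/2}$ by \cite{IKK}. Our bound is informative whenever the variance is much larger than $(\log M)^{16}$. This holds under the assumptions of \cite{IKK}, except possibly in the first generation in their boundary case $\beta=0$.
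\end{rem}

\begin{rem}
The couplings depend on $N$, $J$ and $M$. We do not claim that the exponent $8$ is optimal, but in Theorem \ref{thm:poisson} it cannot be smaller than $1$. Indeed, $K^{(1)}-\Phi_1$ never drops by more than $h$ over a time interval of length $h$. On the other hand, if the first generation consists of sufficiently many equiprobable boxes, then $G^{(1)}$ is close to a Brownian motion on $[0,N]$. For $h=\frac12\log N$ it therefore drops by $(1+o(1))\log N$ over some interval of length $h$, with probability tending to one.
\end{rem}

These theorems reduce functional limit theorems to computations of covariances. We carry this out for the generations $j\sim a\log n$ of the scheme generated by $(p_k)_{k\in\N}$. Put $m(\theta):=\sum_kp_k^\theta$, and let $\Theta\supset(1,\infty)$ be the interior of $\{\theta>0:m(\theta)<\infty\}$. On $\Theta$, put $\mu:=-(\log m)'$ and $\varsigma^2:=(\log m)''$. Further, let $a_*:=2/|\log m(2)|$ and
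$$\Delta_{l,\theta}(s,t):=\sum_{|w|=l}\big((s+tp_w)^\theta-(s+(t-s)_+p_w)^\theta\big).$$

\begin{thm}\label{thm:late}
Let the scheme be generated by $(p_k)_{k\in\N}$, and assume that $\{\log p_k:p_k>0\}$ is not contained in a set of the form $x+h\Z$. Let $j=\lfloor aT\rfloor$. In each of the cases below, as $T\to\infty$,
$$\bigg(\Big(V_T^{-1/2}\big(\cK^{(j+i)}_{\lfloor t\ee^T\rfloor}-\E\cK^{(j+i)}_{\lfloor t\ee^T\rfloor}\big)\Big)_{t>0}\bigg)_{i\in\Z}$$
converges weakly, in the product $J_1$-topology on $D(0,\infty)^\Z$, to a centered Gaussian field $(Z_i)_{i\in\Z}$ with continuous paths. Its covariance $c:=\E Z_i(s)Z_{i+l}(t)$, $l\ge0$, is as follows.

\noindent (a) If $a=1/\mu(\theta)$ with $\theta\in\Theta\cap(0,1)$, then $V_T=\ee^{\theta T}m(\theta)^j(2\pi\varsigma^2(\theta)j)^{-1/2}$ and
$$c=|\Gamma(-\theta)|\,m(\theta)^i\Delta_{l,\theta}(s,t).$$

\noindent (b) If $1\in\Theta$ and $a=1/\mu(1)$, then $V_T=\ee^T$ and $c=(s\wedge t)/4$.

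\noindent (c) If $a=1/\mu(\theta)$ with $\theta\in(1,2)$, then $V_T$ is as in (a) and
$$c=\Gamma(-\theta)\,m(\theta)^i\Big(\theta(s\wedge t)\big(s^{\theta-1}+m(\theta)^lt^{\theta-1}\big)-\Delta_{l,\theta}(s,t)\Big).$$

\noindent (d) If $1/\mu(2)<a<a_*$, then $V_T=\ee^{2T}m(2)^j$ and $c=(s\wedge t)^2m(2)^{i+l}/2$. The same holds for $a=1/\mu(2)$, with $V_T$ halved.
\end{thm}

\begin{rem}
Suppose that $1\in\Theta$ and that $m$ is unbounded on $\Theta$. Then $\mu$ is unbounded too, and the four cases exhaust all $a\in(0,a_*)$. This is so under the assumptions of \cite{IKK}, and also when $p_k\sim ck^{-1/\alpha}$ with $\alpha\in(0,1)$. In both situations the nonlattice condition is automatic. For $a>a_*$ the mean number of pairs of balls sharing a box tends to zero, so no fluctuations are left.

If $\Theta=(0,\infty)$ and infinitely many $p_k$ are positive, then the limit found in \cite{IKK} appears at the edge of regime (a). Indeed, as $\theta\downarrow0$ we have $|\Gamma(-\theta)|\Delta_{0,\theta}(\ee^u,\ee^v)\to\log(1+\ee^{-|u-v|})$. The correlation between $Z_i(s)$ and $Z_{i+l}(t)$ is $O(m(\theta)^{-l/2})$, which tends to zero for $l\ge1$.
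\end{rem}

Our last result is an integral representation of the approximating fields. Equip the disjoint union $\mathbb{X}:=\bigsqcup_{k\ge1}\Omega^k$ with the measure $\nu$ that equals $P^{\otimes k}/(k-1)!$ on $\Omega^k$. Let $\mathbf e\in\mathcal H:=L^2(\nu)$ be the indicator of $\Omega^1$. For $0<y\le t$, define $A_j(t,y)\in\mathcal H$ by
$$A_j(t,y)(x):=y^{(k-1)/2}\sum_{|r|=j}\ee^{-tp_r}\ind_{\{x_1,\ldots,x_k\in r\}},\qquad x=(x_1,\ldots,x_k)\in\Omega^k.$$

\begin{thm}\label{thm:repr}
Let $W$ be a white noise on $(0,\infty)\times\mathbb X$ with intensity $\dd y\,\nu(\dd x)$. Put
$$G_t^{(j)}:=\int_{(0,t]\times\mathbb X}A_j(t,y)(x)W(\dd y,\dd x),\qquad B_t:=W((0,t]\times\Omega^1),\qquad \cG_t^{(j)}:=G_t^{(j)}-\Phi_j'(t)B_t.$$
Then $(G,B)$ has the same covariance as $(K,\pi)$, relations \eqref{eq:cov} hold, and $\cG$ is independent of the Brownian motion $B$. All these processes have continuous versions.
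\end{thm}

\section{Relevant literature}

For a single generation and a single time, Gaussian behavior is known to be universal. Karlin's central limit theorem \cite{Karlin} was extended by Dutko \cite{Dutko} to all weights for which the variance diverges, and Hwang and Janson \cite{HJ} proved a local version. See \cite{GHP} for a survey.

The functional results known to us all require regular weights. Regular variation of positive index is assumed by Durieu and Wang \cite{DW} and by Chebunin and Kovalevskii \cite{CK}. Up to a constant factor, their limit process is a single coordinate of the field in Theorem \ref{thm:late}(a). Counting functions from de Haan's class $\Pi$ are treated, jointly in fixed generations, in \cite{IKK} and \cite{IK}. Laws of the iterated logarithm under conditions of the same kind are given in \cite{BIK}. We have not found in the literature a coupling of the occupancy process with logarithmic or polylogarithmic error, even for one generation and power law weights.

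In random environment, fixed generations were studied in \cite{GI} and generations $j=o((\log n)^{1/2})$ in \cite{BDI,IMS}. The fluctuations found there come from the environment and not from the balls. For generations of order $\log n$, Bertoin \cite{Bertoin} proved laws of large numbers and a one-dimensional central limit theorem, and Iksanov and Mallein \cite{IM} extended the first order analysis. Park, Hwang, Nicod\`eme and Szpankowski \cite{PHNS} found the mean, the variance and the one-dimensional limit laws of the profile of binary tries. The exponential tilting used in Section \ref{sec:late}, and phase transitions of the kind seen in Theorem \ref{thm:late}, are familiar from these papers. What Theorem \ref{thm:late} adds is joint convergence in time and generation.

Theorems \ref{thm:poisson} and \ref{thm:det} are modeled on the approximation of the empirical process by Koml\'os, Major and Tusn\'ady \cite{KMT}. That result corresponds to one Poissonized generation of equiprobable boxes. Kurtz's approximation of density dependent Markov chains \cite{Kurtz} applies when the boxes come in a fixed number of sizes. General tools do not appear to reach arbitrary weights. The bounds of Zaitsev \cite{Zaitsev} for sums of vectors lose a power of the dimension. Those of Rio \cite{Rio} for empirical processes indexed by general classes lose a power of the sample size, and by Beck \cite{Beck} such a loss cannot always be avoided.

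Several ingredients of our proofs have known origins. The auxiliary Proposition \ref{prop:coupling} bounds a transport cost by the velocity of an interpolation, as Ledoux, Nourdin and Peccati \cite{LNP} do. It estimates the velocity through a Hermite expansion and hypercontractivity, following Bonis \cite{Bonis}. Lemma \ref{lem:norm} is the dyadic factorization used in discrepancy theory, see \cite{MNT}. The matching of Haar coefficients in Section \ref{sec:det} is in the spirit of \cite{KMT}.

\section{Informal derivation of the approximating fields}

The points $(S_n,\xi_n)$ form a Poisson process $\mathcal P$ on $(0,\infty)\times\Omega$. The indicator that the box $r$ is empty at time $t$ has the chaos expansion (see \cite{LP})
$$\ee^{-tp_r}\sum_{k\ge0}\frac{(-1)^k}{k!}I_k\big(\ind_{(0,t]\times r}^{\otimes k}\big),$$
where $I_k$ is the $k$-fold compensated Poisson integral. Replace the orthogonal maps $I_1,I_2,\ldots$ with independent white noises, and record only the latest arrival time $y$ of each $k$-tuple of balls. The other $k-1$ times contribute the volume $y^{k-1}/(k-1)!$. This suggests the kernel $A_j$. Fixing the number of balls should remove the component along $\pi$, which suggests the field $\cG$.

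Here is why the error should be so small. During the time window $(2^k,2^{k+1}]$, the boxes of weight much larger than $2^{-k}\log M$ are already occupied. The rest of the tree falls apart into independent subtrees, each of which receives $O(\log M)$ balls in the window. Next, $K$ is the bivariate distribution function of the points (arrival time of a ball, first generation in which it finds an empty box). One ball moves only logarithmically many of these points. Consequently, each subtree contributes a vector that is short in a suitable Euclidean norm, and a sum of short independent vectors is close to a Gaussian vector in every direction. Sections \ref{sec:aux} and \ref{sec:poisson} make this rigorous.

\begin{proof}[Proof of Theorem \ref{thm:repr}]
Summing over $k$ we obtain, for $i\le j$ and $y\le s\wedge t$,
\begin{equation}\label{eq:inner}
\langle A_i(s,y),A_j(t,y)\rangle=\sum_{|r|=j}p_r\ee^{-sp_{r|i}-(t-y)p_r},\qquad\langle A_j(t,y),\mathbf e\rangle=\Phi_j'(t),\qquad\|\mathbf e\|=1.
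\end{equation}
Integration over $y\in(0,s\wedge t]$ gives $\E G_s^{(i)}G_t^{(j)}=R_{i,j}(s,t)$ and $\E B_sG_t^{(j)}=(s\wedge t)\Phi_j'(t)$. If $\pi_r(s)$ is the number of balls in $r$ at time $s$, then ${\rm Cov}\,(\pi_r(s),\ind_{\{\pi_r(t)\geq 1\}})=(s\wedge t)p_r\ee^{-tp_r}$. Hence ${\rm Cov}\,(\pi(s),K_t^{(j)})=(s\wedge t)\Phi_j'(t)$ as well.

The kernel of $\cG$ is
$$\tilde A_j(t,y):=A_j(t,y)-\Phi_j'(t)\mathbf e,$$
which is the orthogonal projection of $A_j(t,y)$ onto $\mathbf e^\perp$. This gives the independence of $\cG$ and $B$, and the second formula in \eqref{eq:cov}. Finally, for $s\le t$ the variable $K_t^{(j)}-K_s^{(j)}$ is a sum of independent indicators, so that
\begin{equation}\label{eq:incr1}
\E(G_t^{(j)}-G_s^{(j)})^2\le\Phi_j(t)-\Phi_j(s)\le(t-s)\Phi_j'(s)\le t-s.
\end{equation}
Continuity now follows from Kolmogorov's criterion.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

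We glue couplings along common marginals without further comment. By the transfer theorem \cite[Theorem 6.10]{Kallenberg}, a newly attached variable can be taken to be a measurable function of the variables it is attached to and of a new independent uniform variable. We write $\|\cdot\|_q$ for the $L^q$-norm, and $|\cdot|$ for the Euclidean norm of vectors and tensors. We use three published facts, in which $q\ge2$.

\smallskip
\noindent{\it Superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $(\mathsf m_s)_{s\in[0,1]}$ be a weakly continuous family of probability measures on a Euclidean space. Let $u_s(x)$ be a Borel vector field such that $\int_0^1\!\int|u_s|^2\dd \mathsf m_s\dd s<\infty$ and $\partial_s\mathsf m_s+{\rm div}(u_s\mathsf m_s)=0$ in the sense of distributions. Then there is a random absolutely continuous curve $(x_s)$ such that $x_s$ has law $\mathsf m_s$ for every $s$, and $\dot x_s=u_s(x_s)$ for almost every $s$.

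\smallskip
\noindent{\it Rosenthal's inequality in Hilbert space} \cite[Theorem 4.1]{Pinelis}. If $U_i$ are independent random elements of a Hilbert space with $|U_i|\le b$, then
\begin{equation}\label{eq:ros}
\Big\|\sum_i(U_i-\E U_i)\Big\|_q\le C\Big(\Big(q\sum_i\E|U_i|^2\Big)^{1/2}+qb\Big).
\end{equation}

\noindent{\it Hypercontractivity} \cite[Theorem 5.10]{Janson}. Let $\cN$ be a standard normal vector in $\R^d$. In the Hermite expansion $\exp(\langle y,\cN\rangle-|y|^2/2)=\sum_{k\ge0}\He_k(y^{\otimes k})$, the term $\He_k(\mathsf T)$ is a polynomial in $\cN$ that depends linearly on the symmetric $k$-tensor $\mathsf T$. It satisfies
\begin{equation}\label{eq:hyp}
\|\He_k(\mathsf T)\|_q\le q^{k/2}(k!)^{-1/2}|\mathsf T|.
\end{equation}

The next proposition will be applied to one time window. The variables $\eta_i$ will represent the past, and it is essential that the Gaussian vector be independent of them.

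\begin{prop}\label{prop:coupling}
Let $(\eta_i,X_i)$, $i\le n$, be independent pairs, where $\eta_i$ takes values in a Borel space, $X_i\in\R^d$, $|X_i|\le1$ and $\E[X_i|\eta_i]=0$. Suppose that the covariance matrix $\Sigma$ of $X:=\sum_iX_i$ has operator norm at most $\Lambda$, where $\Lambda\ge3$. Let $q\ge2$. Then, on an extended probability space, there is a centered Gaussian vector $\widehat X$ with covariance $\Sigma$, independent of $\eta:=(\eta_i)_{i\le n}$, such that
$$\|\langle X-\widehat X,v\rangle\|_q\le Cq(\log\Lambda)^{3/2}\qquad\text{for all unit vectors }v.$$
\end{prop}

\begin{proof}
We may assume that $\eta\in[0,1]^n$. Let $\cN$ be a standard normal vector, independent of everything else. For $s\in[0,1]$ and $z\ge0$, put
$$Q:=s\Sigma+qI,\qquad D_z:=Q^{1/2}(Q+zI)^{-1},\qquad \gamma_z:=Q^{1/2}D_z.$$
Then $\gamma_0=I$, $\gamma_\infty=0$ and $\partial_z\gamma_z=-D_z^2$. For $h\in\R^d$ and $k\ge0$, define the random vector
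$$\Psi_k(h):=\int_0^\infty\He_k\big((D_zh)^{\otimes k}\big)D_z^2h\,\dd z.$$

\noindent{\sc Step 1: shifts.} Let $f$ be smooth with compact support, and let $Y=x+Q^{1/2}\cN$ with $x$ fixed. We have
$$f(Y+h)-f(Y)=\int_0^\infty\langle\nabla f(Y+\gamma_zh),D_z^2h\rangle\dd z.$$
Shifting $Y$ by $\gamma_zh$ means shifting $\cN$ by $D_zh$. Under the expectation this amounts to multiplying by the density $\sum_k\He_k((D_zh)^{\otimes k})$. Therefore
\begin{equation}\label{eq:shift}
\E[f(Y+h)-f(Y)]=\sum_{k\ge0}\E\langle\nabla f(Y),\Psi_k(h)\rangle.
\end{equation}
The interchanges are justified by \eqref{eq:hyp} and $\int_0^\infty\|D_z\|^2\dd z<\infty$. The term $k=0$ equals $\E\langle\nabla f(Y),h\rangle$. By Gaussian integration by parts, the term $k=1$ equals
\begin{equation}\label{eq:k1}
\int_0^\infty\E\nabla^2f(Y)(-\partial_z\gamma_zh,\gamma_zh)\,\dd z=\tfrac12\E\nabla^2f(Y)(h,h).
\end{equation}

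\noindent{\sc Step 2: interpolation.} Let $X_i'$ be a conditionally independent copy of $X_i$ given $\eta_i$, chosen independently for different $i$. Let $h_i:=X_i\ind_{\{\upsilon_i>s\}}$, where the $\upsilon_i$ are new independent uniform variables on $(0,1)$. Put
$$Y_s:=\sum_ih_i+Q^{1/2}\cN.$$
Let now $f$ be a smooth compactly supported function of $(y,\eta)$. We suppress its second argument, and all derivatives are taken in $y$. Differentiating with respect to the Gaussian covariance and to the parameters of the $n$ indicators gives
$$\frac{\dd}{\dd s}\E f(Y_s)=\tfrac12\E\,{\rm tr}\big(\Sigma\nabla^2f(Y_s)\big)-\sum_i\E\big[f(Y_s-h_i+X_i')-f(Y_s-h_i)\big].$$
Apply \eqref{eq:shift}, conditionally on everything but $\cN$, with $h=X_i'-h_i$ and with $h=-h_i$. The terms $k=0,1$ contribute
$$\E\big[\langle\nabla f(Y_s),X_i'\rangle-\nabla^2f(Y_s)(X_i',h_i)+\tfrac12\nabla^2f(Y_s)(X_i',X_i')\big]$$
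to the $i$th summand. The first two parts vanish, because $\E[X_i'|\eta,Y_s,h_i]=0$. Using \eqref{eq:k1} for the third part and for the trace, we arrive at
\begin{equation}\label{eq:cont}
\frac{\dd}{\dd s}\E f(Y_s)=\E\langle\nabla f(Y_s),F_s\rangle,
\end{equation}
where
$$F_s:=-\sum_i\big(\Psi_1(X_i')-\E[\Psi_1(X_i')|\cN]\big)-\sum_{k\ge2}\sum_i\big(\Psi_k(X_i'-h_i)-\Psi_k(-h_i)\big).$$

\noindent{\sc Step 3: the size of $F_s$.} Fix a unit vector $v$. Put $\varkappa:=\min(1/s,\Lambda)\ge1$, so that $\Sigma\le\varkappa Q$. Also put $\alpha_z:=|Q^{1/2}D_z^2v|$ and $\beta_z:=\|D_z\|$. The spectrum of $Q$ lies in $[q,q+\Lambda]$, and $\int_0^\infty x^3(x+z)^{-4}\dd z=1/3$ for $x>0$. Hence
\begin{equation}\label{eq:ab}
\int_0^\infty\alpha_z^2\dd z=\frac13,\qquad\beta_z^2\le\min\Big(\frac1{q+z},\frac{q+\Lambda}{(q+z)^2}\Big),\qquad\int_0^\infty\beta_z^2\dd z\le C\log\Lambda.
\end{equation}
Let $(\zeta_i)$ be any of the sequences $(X_i')$, $(-h_i)$, $(X_i'-h_i)$. The $\zeta_i$ are independent of each other and of $\cN$. They satisfy $|\zeta_i|\le2$ and $\sum_i\E\zeta_i\zeta_i^\top\le2\Sigma\le2\varkappa Q$. Since $D_zQD_z\le I$, it follows that
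\begin{equation}\label{eq:two}
\sum_i\E\langle D_z^2v,\zeta_i\rangle^2\le2\varkappa\alpha_z^2,\qquad\sum_i\E(D_z\zeta_i)(D_z\zeta_i)^\top\le2\varkappa I.
\end{equation}
We have $\langle\sum_i\Psi_k(\zeta_i),v\rangle=\int_0^\infty\He_k(\mathsf T_{k,z})\dd z$, where
$$\mathsf T_{k,z}:=\sum_i\langle D_z^2v,\zeta_i\rangle(D_z\zeta_i)^{\otimes k}.$$

Let $\mathsf A$ be a $k$-tensor with $|\mathsf A|=1$, and let $\mathsf A[y]$ be its contraction with $y$ in one index. Then $|\langle\mathsf A,y^{\otimes k}\rangle|\le|y|^{k-1}|\mathsf A[y]|$, and $\sum_i\E|\mathsf A[D_z\zeta_i]|^2\le2\varkappa$ by \eqref{eq:two}. The Cauchy--Schwarz inequality therefore gives the first of the following bounds, and \eqref{eq:ros} gives the second:
$$|\E\mathsf T_{k,z}|\le2\varkappa\alpha_z(2\beta_z)^{k-1},\qquad\|\mathsf T_{k,z}-\E\mathsf T_{k,z}\|_q\le C(2\beta_z)^k\big((q\varkappa)^{1/2}\alpha_z+q\beta_z^2\big).$$
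In $F_s$ the means occur only for $k\ge2$, while the centered tensors occur for $k\ge1$. Apply \eqref{eq:hyp} conditionally on $(\zeta_i)$ and sum over $k$, using $q^{1/2}\beta_z\le1$. Together with \eqref{eq:ab} this gives
\begin{equation}\label{eq:speed}
\|\langle F_s,v\rangle\|_q\le C\int_0^\infty\big(q\varkappa\alpha_z\beta_z+q^{3/2}\beta_z^3\big)\dd z\le Cq\varkappa(\log\Lambda)^{1/2}.
\end{equation}

\noindent{\sc Step 4: the coupling.} Let $u_s(Y_s,\eta)$ be a jointly measurable version of $\E[F_s|Y_s,\eta]$. By \eqref{eq:cont}, the laws of $(Y_s,\eta)$ solve the continuity equation with the vector field $(u_s,0)$. This field is square integrable by \eqref{eq:speed}. The superposition principle provides a curve whose second component is constant. We glue its starting point to $(Y_0,\eta)=(X+q^{1/2}\cN,\eta)$ and denote its endpoint by $(Y^*,\eta)$. By the inequalities of Minkowski and Jensen,
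$$\|\langle Y^*-Y_0,v\rangle\|_q\le\int_0^1\|\langle F_s,v\rangle\|_q\dd s\le Cq(\log\Lambda)^{3/2},$$
because $\int_0^1\varkappa\,\dd s=1+\log\Lambda$.

Like $Y_1$, the vector $Y^*$ is independent of $\eta$ and is centered Gaussian with covariance $\Sigma+qI$. Using new randomness, split it as $Y^*=\widehat X+q^{1/2}\cN'$, where $\widehat X$ and $\cN'$ are independent centered Gaussian vectors with covariances $\Sigma$ and $I$. Then $\widehat X$ is independent of $\eta$. Each of the terms $q^{1/2}\cN$ and $q^{1/2}\cN'$ adds at most $Cq$ to the error.
\end{proof}

From now on $M\ge3$ and $L:=\log M$. We order $\mathbb T:=(0,\infty)\times(\N\cup\{\infty\})$ coordinatewise. We put $K^{(\infty)}:=\pi$ and $G^{(\infty)}:=B$, and regard $K$, $\Phi$ and $G$ as functions on $\mathbb T$.

\begin{lemma}\label{lem:norm}
Let $\cT\subset\mathbb T$ have at most $M$ points. For $z\in\mathbb T$, put $\chi_z:=(\ind_{\{z\le\tau\}})_{\tau\in\cT}$. There is a Euclidean norm $|\cdot|$ on $\R^\cT$ such that $\max_\tau|x(\tau)|\le|x|$ for all $x$, and $|\chi_z|\le CL^2$ for all $z$.
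\end{lemma}

\begin{proof}
Replacing coordinates with their ranks, we may assume that $\cT$ lies in the grid $\{1,\ldots,2^h\}^2$, where $h=\lceil\log_2M\rceil$. Every nonzero $\chi_z$ then corresponds to a point $z$ of the grid. Partition each quadrant $\{z:z\le\tau\}$ into at most $(h+1)^2$ products of dyadic intervals. For a vector $w$ indexed by all such products, let $(\mathsf Vw)(\tau)$ be the sum of its coordinates over this partition.

A point $z$ lies in $(h+1)^2$ of the products, and $\mathsf V$ maps the indicator of this collection to $\chi_z$. The vectors $\chi_\tau$, $\tau\in\cT$, form a triangular system, so $\mathsf V$ is onto. The quotient norm $|x|:=(h+1)\min\{\|w\|_{\ell^2}:\mathsf Vw=x\}$ is Euclidean. It dominates $|x(\tau)|$ by the Cauchy--Schwarz inequality, and $|\chi_z|\le(h+1)^2$.
\end{proof}

The next lemma collects the regularity properties of the Gaussian fields.

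\begin{lemma}\label{lem:kernel}
Let $i\le j$ be positive integers and $0\le s\le t$.

\noindent (a) Both \eqref{eq:incr1} and the bound $\E(G_t^{(j)}-G_t^{(i)})^2\le2(\Phi_j(t)-\Phi_i(t))$ hold for $G$, and also for $\cG$ in place of $G$. Moreover,
\begin{equation}\label{eq:incr2}
\E(\cG_t^{(j)}-\cG_s^{(j)})^2\le2(t-s)(1-\Phi_j'(t)).
\end{equation}

\noindent (b) For $0<y\le t$ and $0<y'\le t'$ we have $\|\tilde A_j(t,y)\|\le1$, $\int_0^t\|\partial_y\tilde A_j(t,y)\|\dd y\le1$ and
$$\|\tilde A_j(t,y)-\tilde A_j(t',y')\|\le\frac{2|\sqrt t-\sqrt{t'}|+|\sqrt y-\sqrt{y'}|}{\sqrt{t\wedge t'}}.$$
\end{lemma}

\begin{proof}
(a) By the definition of the kernel, $\|A_j(t,y)-A_i(t,y)\|^2$ is nondecreasing in $y$. By \eqref{eq:inner}, it equals $\Phi_j'(t)-\Phi_i'(t)$ at $y=t$. Thus $\E(G_t^{(j)}-G_t^{(i)})^2\le t^2g(t)$, where
\begin{equation}\label{eq:g}
g(y):=\frac{\Phi_j'(y)-\Phi_i'(y)}y=\sum_{|r|=j}p_r\int_{p_r}^{p_{r|i}}\ee^{-yx}\dd x\ge0.
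\end{equation}
Since $g$ is nonincreasing, $t^2g(t)\le2\int_0^tyg(y)\dd y=2(\Phi_j(t)-\Phi_i(t))$.

The bounds carry over to $\cG$ because it is an orthogonal projection of $G$. The same projection maps $G_t^{(j)}-G_s^{(j)}-(B_t-B_s)$ to $\cG_t^{(j)}-\cG_s^{(j)}$. The increments of $G^{(j)}$ and $B$ have variances at most $t-s$ and covariance $(t-s)\Phi_j'(t)$. This proves \eqref{eq:incr2}.

\noindent (b) Since $\tilde A_j$ is a projection of $A_j$, it suffices to estimate $A_j$. Summing over $k$, and using $y\le t$ and $(x+x^2)\ee^{-x}\le1$, we find $\|A_j(t,y)\|^2=\sum_rp_r\ee^{-(2t-y)p_r}\le1$ and
$$\|\partial_tA_j\|^2=\sum_{|r|=j}p_r^3\ee^{-(2t-y)p_r}\le\frac1{t^2},\qquad\|\partial_yA_j\|^2=\frac1{4y}\sum_{|r|=j}(p_r^2+yp_r^3)\ee^{-(2t-y)p_r}\le\frac1{4yt}.$$
This gives the first two claims. For the third, integrate along a segment in the coordinates $(\sqrt t,\sqrt y)$.
\end{proof}

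The last two lemmas reduce suprema to maxima over polynomially many points.

\begin{lemma}\label{lem:grid}
Suppose that $\Phi_J(N)\le M$. Let $\cI$ be the product of a finite subset of $(0,N]$ and a finite set of positive integers not exceeding $J$. There is a set $\cT\subset\cI$ of at most $2(M+1)^2$ points with the following property. If $F$ is a random nondecreasing function on $\cI$, and $H$ is a copy of $G$ or of $\cG$ on the same probability space, then
$$\Prob\Big\{\max_\cI|F-\Phi-H|>\max_\cT|F-\Phi-H|+CL\Big\}\le1/M.$$
The same is true if $J=\infty$, the second factor of $\cI$ is $\{\infty\}$, and $H=B$.
\end{lemma}

\begin{proof}
Put $\phi(t):=\Phi_J(t)$ and $\psi(j):=\Phi_j(N)$. For $\tau=(t,j)$ and $\tau'=(s,i)$, put $d(\tau,\tau'):=|\phi(t)-\phi(s)|+|\psi(j)-\psi(i)|$. By \eqref{eq:g}, $\Phi_j'$ is nondecreasing in $j$, and it is at most $1=\Phi_\infty'$. Together with Lemma \ref{lem:kernel}(a), this gives
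$$|\Phi(\tau)-\Phi(\tau')|\le d(\tau,\tau'),\qquad\E(H(\tau)-H(\tau'))^2\le4d(\tau,\tau').$$
In the case $H=B$ these bounds are obvious.

Divide $\cI$ into at most $(M+1)^2$ cells according to the value of $(\lfloor\phi(t)\rfloor,\lfloor\psi(j)\rfloor)$. Let $\cT$ consist of the least and the greatest point of each cell. For $\varepsilon\le1$, a cell is covered by $C\varepsilon^{-4}$ balls of radius $\varepsilon$ in the canonical metric of $H$. By Dudley's entropy bound and Gaussian concentration, with probability at least $1-1/M$ the oscillation of $H$ is at most $CL$ on every cell. The oscillation of $\Phi$ on a cell is at most $2$, and $F$ lies between its values at the two extreme points. The claim follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $F$ and $H$ be real random functions on a countable set, with given laws. Let $\cI_1\subset\cI_2\subset\ldots$ be finite subsets of that set. Suppose that for every $n$ there is a coupling with $\Prob\{\max_{\cI_n}|F-H|>\varepsilon\}\le\delta$. Then there is a coupling with $\Prob\{\sup_n\max_{\cI_n}|F-H|>\varepsilon\}\le\delta$.
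\end{lemma}

\begin{proof}
The couplings have fixed marginals, so they are tight in the product topology. The events in question are open and increase with $n$. By the portmanteau theorem, any weak limit point has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

We first treat finite sets of times and generations.

\begin{prop}\label{prop:finite}
Let $\cT\subset\mathbb T$ have at most $M$ points, and suppose that $\Phi\le M$ on $\cT$. Then there is a coupling such that $\Prob\{\max_\cT|K-\Phi-G|>CL^8\}\le C/M$.
\end{prop}

\begin{proof}
The laws of $K$ and $G$ on $\cT$ depend on the weights of finitely many generations only. We may therefore assume that, from some generation on, every box splits into two boxes of equal weight. Then $\sup_{|r|=j}p_r\to0$ as $j\to\infty$, and the balls are almost surely distinct.

\smallskip
\noindent{\sc Step 1: time windows.} For $k\in\Z$, let $\mathcal F_k$ be generated by the points of $\mathcal P$ up to time $2^k$, and put $\E_k:=\E[\,\cdot\,|\mathcal F_k]$. Put
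$$\cT_k:=\{(t,j)\in\cT:2^k<t\le2^kM^5\}.$$
A point $\tau=(t,j)$ of $\cT$ belongs to $\cT_k$ for at most $CL$ consecutive values of $k$. If $k_0$ is the least of them, then $s:=2^{k_0}\le2tM^{-5}$ and
\begin{equation}\label{eq:mart}
K(\tau)-\Phi(\tau)=\sum_{k:\,\tau\in\cT_k}(\E_{k+1}-\E_k)K(\tau)+\big(\E_{k_0}K(\tau)-\Phi(\tau)\big).
\end{equation}
For finite $j$, the last term has variance
\begin{equation}\label{eq:early}
\sum_{|r|=j}\ee^{-2(t-s)p_r}\ee^{-sp_r}(1-\ee^{-sp_r})\le s\Phi_j'(t)\le\frac st\Phi_j(t)\le2M^{-4}.
\end{equation}
For $j=\infty$ its variance is $s=(s/t)\Phi_\infty(t)$, so the same bound holds.

\smallskip
\noindent{\sc Step 2: independent subtrees.} In Steps 2--4 we fix $k$ with $\cT_k\ne\varnothing$. We work in $\R^{\cT_k}$ with the norm given by Lemma \ref{lem:norm}. Put $\lambda:=6L$. Call a box $r$ {\it small} if $2^kp_r\le\lambda$, and {\it big} otherwise. A {\it block} is a small box none of whose proper prefixes is small. The blocks partition $\Omega$.

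For a block $b$, let $Y_b(t,j)$ be the number of boxes of generation $j$ with prefix $b$ that are occupied at time $t$. This is zero for $j<|b|$. Let $Y_b(t,\infty)$ be the number of balls in $b$ at time $t$. For $\tau=(t,j)\in\cT_k$, the difference $K(\tau)-\sum_bY_b(\tau)$ counts the occupied big boxes of generation $j$, and it vanishes if $j=\infty$. Each big box is empty at time $t$ with probability at most $M^{-6}$. In particular, generation $j$ contains at most $2\Phi_j(t)\le2M$ big boxes. Hence
\begin{equation}\label{eq:big}
{\rm Var}\Big(K(\tau)-\sum_bY_b(\tau)\Big)\le2M^{-5}.
\end{equation}

Put $X_b:=(\E_{k+1}-\E_k)Y_b\in\R^{\cT_k}$. Let $\eta_b$ be the restriction of $\mathcal P$ to $(0,2^k]\times b$. Call a ball {\it current} if it arrives in $(2^k,2^{k+1}]$, and {\it late} if it arrives in $(2^{k+1},2^kM^5]$. The number $n_b$ of current balls in $b$ is Poisson with mean $\lambda_b:=2^kp_b\le\lambda$. The triples $(\eta_b,n_b,X_b)$ are independent, and $\E[X_b|\eta_b]=0$.

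\smallskip
\noindent{\sc Step 3: each subtree contributes a short vector.} We claim that
\begin{equation}\label{eq:short}
|X_b|\le CL^3(n_b+\lambda_b).
\end{equation}
Define the {\it depth} of a ball in $b$ as the least $j\ge\max(|b|,1)$ such that its box in generation $j$ contains no earlier ball. Then $Y_b=\sum\chi_z$, where $z$ runs over the pairs (arrival time, depth) of the balls that fall into $b$ up to time $2^kM^5$. Let $Y_b^\circ$ be the same vector computed after the current balls have been erased. It is independent of the current balls given $\mathcal F_k$, so
$$X_b=(\E_{k+1}-\E_k)(Y_b-Y_b^\circ).$$

Erasing removes $n_b$ terms from the sum and may change the depths of late balls. Write $\ell(\xi,\omega)$ for the length of the longest common prefix of $\xi$ and $\omega$. Suppose that the depth of a late ball $\xi$ changes. Then there is a current ball $\omega$ in $b$ such that $\ell(\xi,\omega)>\ell(\xi,\xi')$ for every late ball $\xi'$ in $b$ that precedes $\xi$. For these $\xi'$ it follows that $\ell(\xi',\omega)=\ell(\xi,\xi')<\ell(\xi,\omega)$. In other words, $\xi$ sets a strict record in the sequence of values of $\ell(\cdot,\omega)$ along the late balls in $b$.

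Given $\mathcal F_{k+1}$ and the number of late balls in $b$, these values are independent and identically distributed. So the $n$th of them is a strict record with probability at most $1/n$. The mean number of late balls in $b$ is at most $\lambda M^5$. By Jensen's inequality, the conditional mean number of records given $\mathcal F_{k+1}$ is at most $1+\log(1+\lambda M^5)\le CL$ for each $\omega$. Since $|\chi_z|\le CL^2$, we conclude that $\E_{k+1}|Y_b-Y_b^\circ|\le CL^3n_b$. This implies \eqref{eq:short}.

\smallskip
\noindent{\sc Step 4: coupling in one window.} Let $j^*\le\infty$ be the largest generation that occurs in $\cT_k$. We discard the blocks with $|b|>j^*$, for which $X_b=0$. The number of remaining blocks occupied at time $2^k$ is at most $K^{(j^*)}_{2^k}$. Since $x\le(1+x)(1-\ee^{-x})$ for $x\ge0$,
$$\sum_b\lambda_b\le(1+\lambda)\sum_b(1-\ee^{-\lambda_b})\le(1+\lambda)\Phi_{j^*}(2^k)\le CLM.$$
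Also,
$$\E n_b^2\ind_{\{n_b>8\lambda\}}=\lambda_b\E(n_b+1)\ind_{\{n_b+1>8\lambda\}}\le\lambda_b\E\ee^{2(n_b+1)-8\lambda}\le C\lambda_bM^{-9}.$$
With \eqref{eq:short} this yields
$$\sum_b\E|X_b|^2\le CL^8M,\qquad\sum_b\E|X_b|^2\ind_{\{n_b>8\lambda\}}\le CM^{-5}.$$
Put $X_b^*:=X_b\ind_{\{n_b\le8\lambda\}}-\E[X_b\ind_{\{n_b\le8\lambda\}}|\eta_b]$, so that $|X_b^*|\le CL^4$. Let $X^{(k)}$ be the sum of the $X_b^*$ over a finite set $\mathcal B$ of blocks. If $\mathcal B$ is large enough, then
\begin{equation}\label{eq:trunc}
\E\Big|\sum_bX_b-X^{(k)}\Big|^2\le CM^{-5}.
\end{equation}

Apply Proposition \ref{prop:coupling} to the vectors $X_b^*/(CL^4)$, $b\in\mathcal B$, with $\Lambda=CM$ and $q=2L$. The coordinate functionals have norm at most $1$. We thus obtain a centered Gaussian vector $\widehat X^{(k)}$ that has the covariance of $X^{(k)}$, is independent of $(\eta_b)_{b\in\mathcal B}$, and satisfies
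\begin{equation}\label{eq:window}
\|X^{(k)}(\tau)-\widehat X^{(k)}(\tau)\|_q\le CL^{13/2},\qquad\tau\in\cT_k.
\end{equation}
We realize $\widehat X^{(k)}$ as a function of $(\eta_b,X_b^*)_{b\in\mathcal B}$ and a new uniform variable $U_k$. These variables are jointly independent of the balls outside the blocks of $\mathcal B$ and of $(U_l)_{l<k}$. Hence $\widehat X^{(k)}$ is independent of the $\sigma$-algebra generated by $\mathcal F_k$ and $(U_l)_{l<k}$. All $\widehat X^{(l)}$ with $l<k$ are measurable with respect to this $\sigma$-algebra.

\smallskip
\noindent{\sc Step 5: summing over the windows.} Extend $X^{(k)}$ and $\widehat X^{(k)}$ by zero to $\cT$, and form the finite sums $X:=\sum_kX^{(k)}$ and $\widehat X:=\sum_k\widehat X^{(k)}$. The $X^{(k)}$ are martingale differences, and the $\widehat X^{(k)}$ are independent by Step 4. So $\widehat X$ is Gaussian and has the covariance of $X$. By \eqref{eq:window}, $\|X(\tau)-\widehat X(\tau)\|_q\le CL^8$ for each $\tau$. Markov's inequality gives
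$$\Prob\Big\{\max_\cT|X-\widehat X|>\ee CL^8\Big\}\le M\ee^{-q}=1/M.$$
By \eqref{eq:mart}, \eqref{eq:early}, \eqref{eq:big} and \eqref{eq:trunc},
$$\|K(\tau)-\Phi(\tau)-X(\tau)\|_2\le C(M^{-2}+LM^{-5/2})\le CM^{-2}.$$
Finally, attach $G$ so that $(\widehat X,G)$ is centered Gaussian with the covariance of $(X,K-\Phi)$. Then $G$ has the required law on $\cT$, and $\|G(\tau)-\widehat X(\tau)\|_2\le CM^{-2}$. By Chebyshev's inequality, with probability at least $1-CM^{-3}$ both $|K-\Phi-X|$ and $|G-\widehat X|$ are at most $1$ on $\cT$.
\end{proof}

We now prove Theorem \ref{thm:poisson} in a slightly stronger form, which is needed in the next section. There is a coupling such that, with probability at least $1-1/M$,
\begin{equation}\label{eq:strong}
\sup_{t\le N}\ \sup_{j\in\N,\,j\le J}|K_t^{(j)}-\Phi_j(t)-G_t^{(j)}|\le CL^8\quad\text{and}\quad\sup_{t\le M}|\pi(t)-t-B_t|\le CL^8.
\end{equation}
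First restrict both suprema to finite product sets. Lemma \ref{lem:grid} applies to each of them, because $K$ is nondecreasing and $\Phi_\infty(M)=M$. It yields two sets that together have at most $4(M+1)^2\le M^4$ points. Proposition \ref{prop:finite}, applied to their union with $M^4$ in place of $M$, shows that the restricted form of \eqref{eq:strong} fails with probability at most $C/M$.

The constants do not depend on the finite sets. By Lemma \ref{lem:compact}, the same bound holds for all generations $j\le J$ and countable dense sets of times that contain the right endpoints. By right-continuity it holds for all times. Replacing $M$ with a sufficiently large fixed power of $M$ turns $C/M$ into $1/M$ and changes $L$ only by a constant factor. \qed

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

We have $\cK_n^{(j)}=K^{(j)}_{S_n}$. Replacing $S_n$ with $n$ in the argument of the Gaussian field may cost as much as $n^{1/4}$. To avoid this loss, we first make the random time change independent of $\cG$. We then absorb it into an isometric transformation of the white noise.

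The inequality $(1-p)^n\ge\ee^{-np}(1-p^2)^n\ge\ee^{-np}(1-np^2)$ gives
$$0\le\E\cK_n^{(j)}-\Phi_j(n)\le\sum_{|r|=j}np_r^2\ee^{-np_r}\le1.$$
So we may center by $\Phi_j(n)$. As before, it is enough to obtain the failure probability $C/M$, and thus we may assume that $M$ exceeds any given absolute constant. By Lemmas \ref{lem:grid} and \ref{lem:compact}, it suffices to construct a copy $\cG^*$ of $\cG$ such that, for each pair of positive integers $n\le N$ and $j\le J$,
\begin{equation}\label{eq:goal}
\Prob\{|\cK_n^{(j)}-\Phi_j(n)-\cG_n^{*(j)}|>CL^8\}\le CM^{-3}.
\end{equation}

\noindent{\sc Step 1: an independent time change.} Let $N_0\in[M^{10},2M^{10})$ be a power of $2$. By concavity, $\Phi_J(MN)\le M^2$. We use the coupling \eqref{eq:strong} with $MN$ in place of $N$ and $2N_0$ in place of $M$, and denote the resulting error bound by $\varepsilon=CL^8$. We also attach the white noise $W$ of Theorem \ref{thm:repr}.

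Let $\pi'$ be a function of $B$ and a new uniform variable such that $(\pi',B)$ has the law of $(\pi,B)$. The restriction $\widetilde W$ of $W$ to $L^2((0,\infty);\mathbf e^\perp)$ is independent of $\pi'$, and
$$\cG_t^{(j)}=\widetilde W(a_{t,j}),\qquad a_{t,j}(y):=\ind_{\{y\le t\}}\tilde A_j(t,y).$$
Let $\sigma$ be the increasing homeomorphism of $[0,\infty)$ defined as follows. It maps $n$ to the $n$th jump time of $\pi'$ for $n=1,\ldots,N_0$, is linear between consecutive integers, and has slope $1$ after $N_0$.

By Bernstein's inequality, $\Prob\{|S_n-n|>x\sqrt n\}\le2\ee^{-x/C}$ for $x\ge1$. Take a union bound over pairs of integers in $[0,N_0]$ and interpolate linearly. This shows that, for $\kappa:=CL$ with $C$ large enough,
\begin{equation}\label{eq:holder}
|\sigma(y)-\sigma(x)-(y-x)|\le\kappa\sqrt{y-x}\qquad\text{for all }0\le x<y
\end{equation}
with probability at least $1-M^{-3}$.

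\smallskip
\noindent{\sc Step 2: comparison of $\cK_n$ with $\cG_{\sigma(n)}$.} Fix $n$ and $j$, drop the index $j$, and put $t:=\sigma(n)$. Outside an event of probability $CM^{-3}$, all of the following hold: \eqref{eq:holder}; both bounds in \eqref{eq:strong}; the second of these bounds for $\pi'$; $|S_n-n|\le\kappa\sqrt n$; and $\sup_{s\le2n}|B_s|\le\kappa\sqrt n$. Write
$$\cK_n-\Phi(n)-\cG_t=(K_{S_n}-K_t)+(K_t-\Phi(t)-G_t)+(\Phi(t)+\Phi'(t)B_t-\Phi(n)).$$
Since $t\le n+\kappa\sqrt n\le MN$, the second term is at most $\varepsilon$ in absolute value.

Suppose that $n\le N_0$. Then $t\le2N_0$ and $\pi'(t)=n$. Hence $|B_t-(n-t)|\le\varepsilon$ and $|\pi(t)-n|\le2\varepsilon$. Each ball changes $K$ by at most $1$, so the first term is bounded by $2\varepsilon$. The third is bounded by
$$\varepsilon+|\Phi(n)-\Phi(t)-\Phi'(t)(n-t)|\le\varepsilon+2\kappa^2.$$
For $n\ge4\kappa^2$ the last inequality follows from $|\Phi''(y)|\le1/y$ and $t\ge n/2$. For $n<4\kappa^2$ it follows from $0\le\Phi'\le1$.

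Suppose that $n>N_0$. Then $t$ and $S_n$ lie in $[n-\kappa\sqrt n,n+\kappa\sqrt n]\subset[n/2,2n]$. There $\Phi'\le2M/n$ by concavity, so the increment of $\Phi$ over the former interval is at most $4\kappa M^{-4}$. By Markov's inequality, the first term vanishes outside a further event of probability $CM^{-3}$. The third term is bounded by $6\kappa M^{-4}$. In both cases,
\begin{equation}\label{eq:half}
\Prob\{|\cK_n-\Phi(n)-\cG_{\sigma(n)}|>CL^8\}\le CM^{-3}.
\end{equation}

\noindent{\sc Step 3: an isometry that imitates the time change.} Let $I=(x_1,x_2]\subset(0,N_0]$ be a dyadic interval of any length $|I|$. Let $l_1,l_2$ be the lengths of the images of its two halves under $\sigma$. Define the function $h_I^\sigma$ to be
$$\Big(\frac{l_2}{l_1(l_1+l_2)}\Big)^{1/2}\text{ on the first image},\qquad-\Big(\frac{l_1}{l_2(l_1+l_2)}\Big)^{1/2}\text{ on the second image},$$
and zero elsewhere. Together with the normalized constant, these functions form an orthonormal basis of $L^2(0,\sigma(N_0))$. For $\sigma={\rm id}$ this is the Haar basis. Let $\mathsf U$ be the isometry of $L^2(0,\infty)$ that maps the Haar basis of $L^2(0,N_0)$ to this basis, and maps $L^2(N_0,\infty)$ onto $L^2(\sigma(N_0),\infty)$ by translation. We claim that \eqref{eq:holder} implies
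\begin{equation}\label{eq:iso}
\|\mathsf U\ind_{(0,z]}-\ind_{(0,\sigma(z)]}\|\le C\kappa L^{1/2},\qquad z>0.
\end{equation}

The left-hand side is constant for $z\ge N_0$, so let $z\le N_0$. The coefficient $c_I^\sigma:=\langle\ind_{(0,\sigma(z)]},h_I^\sigma\rangle$ vanishes unless $z\in I$. Thus only one interval of each length matters. If $z\in I$, then $c_I^\sigma$ equals $|h_I^\sigma(\sigma(z))|$ multiplied by $\sigma(z)-\sigma(x_1)$ or by $\sigma(x_2)-\sigma(z)$, according to the half of $I$ in which $z$ lies.

If $|I|\ge16\kappa^2$, then \eqref{eq:holder} shows that $|h_I^\sigma|=|I|^{-1/2}(1+O(\kappa|I|^{-1/2}))$ on $\sigma(I)$. It also shows that the other factor differs from its value for $\sigma={\rm id}$ by at most $\kappa|I|^{1/2}$. So $|c_I^\sigma-c_I^{\rm id}|\le C\kappa$. There are at most $CL$ such lengths, and the coefficient of the constant is estimated in the same way. If $|I|<16\kappa^2$, then
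$$(c_I^\sigma-c_I^{\rm id})^2\le2|\sigma(I)|+2|I|\le4|I|+2\kappa|I|^{1/2},$$
and these bounds sum to at most $C\kappa^2$. Parseval's identity gives \eqref{eq:iso}.

\smallskip
\noindent{\sc Step 4: the field $\cG^*$.} Let $\mathsf U$ act on $L^2((0,\infty);\mathbf e^\perp)$ in the time variable, and put $\cG_t^{*(j)}:=\widetilde W(\mathsf Ua_{t,j})$. Since $\mathsf U$ is an isometry independent of $\widetilde W$, the field $\cG^*$ has the law of $\cG$. Given $\sigma$, the variable $\cG_n^*-\cG_{\sigma(n)}$ is centered normal with standard deviation $\|\mathsf Ua_n-a_{\sigma(n)}\|$. We estimate this norm under \eqref{eq:holder}. We have
$$a_n=\ind_{(0,n]}\tilde A(n,n)-\int_0^n\ind_{(0,z]}\,\partial_z\tilde A(n,z)\,\dd z,$$
and $a_n\circ\sigma^{-1}$ is given by the same formula with each $\ind_{(0,z]}$ replaced by $\ind_{(0,\sigma(z)]}$. By \eqref{eq:iso} and Lemma \ref{lem:kernel}(b),
$$\|\mathsf Ua_n-a_n\circ\sigma^{-1}\|\le C\kappa L^{1/2}.$$
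Further, \eqref{eq:holder} implies $|\sqrt{\sigma(z)}-\sqrt z|\le\kappa$ for all $z$. The same lemma then gives
$$\|a_n\circ\sigma^{-1}-a_{\sigma(n)}\|^2=\int_0^{\sigma(n)}\|\tilde A(n,\sigma^{-1}(y))-\tilde A(\sigma(n),y)\|^2\dd y\le\sigma(n)\min\Big(4,\frac{9\kappa^2}{n\wedge\sigma(n)}\Big).$$
Considering $n<4\kappa^2$ and $n\ge4\kappa^2$ separately, we see that the right-hand side is at most $C\kappa^2$. So the standard deviation is at most $CL^{3/2}$, and
$$\Prob\{|\cG_n^*-\cG_{\sigma(n)}|>CL^2\}\le CM^{-3}.$$
Together with \eqref{eq:half}, this proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:late}}\label{sec:late}

In this section the constants hidden in $O(\cdot)$ may depend on everything except $T$ and $x$.

\smallskip
\noindent{\sc Step 1: reduction to the Gaussian field.} In all cases $V_T$ grows exponentially in $T$. In (a) and (c) this holds because $j^{-1}\log V_T\to\theta\mu(\theta)+\log m(\theta)$, which is the positive entropy of the distribution $(p_k^\theta/m(\theta))_{k}$. In (d) it follows from $a<a_*$. Theorem \ref{thm:det} with $J=\infty$ and $N=M=\ee^{2T}$ has error $O(T^8)=o(V_T^{1/2})$. It therefore suffices to prove that the continuous Gaussian processes $t\mapsto V_T^{-1/2}\cG^{(j+i)}_{t\ee^T}$ have the stated limiting covariances and are tight on compact subsets of $(0,\infty)$.

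Since $\log m$ is strictly convex and $m(1)=1$, we have $\log m(\theta)+(\theta-1)\mu(\theta)<0$ for $\theta\ne1$. Using this with $\theta=2$ in case (d), we see that
\begin{equation}\label{eq:small}
V_T=o(\ee^T)\qquad\text{in cases (a), (c) and (d).}
\end{equation}

\noindent{\sc Step 2: sums over a generation.} Put $x_r:=\ee^Tp_r$. For $\theta\in\Theta$, let $(\Xi_n)$ be the random walk whose steps equal $-\log p_k$ with probability $p_k^\theta/m(\theta)$. The steps are nonlattice, with mean $\mu(\theta)$ and variance $\varsigma^2(\theta)$. For functions $g$ with $g(0)=0$,
\begin{equation}\label{eq:tilt}
\sum_{|r|=j+i}g(x_r)=\ee^{\theta T}m(\theta)^{j+i}\,\E\hat g(\ee^{T-\Xi_{j+i}}),\qquad\hat g(x):=x^{-\theta}g(x).
\end{equation}
Stone's local limit theorem \cite{Stone} states that, for each $h>0$ and uniformly in $y\in\R$,
$$(2\pi\varsigma^2n)^{1/2}\,\Prob\{\Xi_n-n\mu\in(y,y+h]\}=h\ee^{-y^2/(2\varsigma^2n)}+o(1),\qquad n\to\infty.$$
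In cases (a) and (c) we have $T-(j+i)\mu(\theta)=O(1)$. Suppose that $g$ is continuous and $\hat g(x)=O(x^\delta\wedge x^{-\delta})$ for some $\delta>0$. Approximation by step functions and dominated convergence then give
\begin{equation}\label{eq:llt}
V_T^{-1}\sum_{|r|=j+i}g(x_r)\to m(\theta)^i\int_0^\infty g(x)x^{-\theta-1}\dd x.
\end{equation}

\noindent{\sc Step 3: covariances.} Put $\varphi_1:=\Phi'_{j+i}(s\ee^T)$ and $\varphi_2:=\Phi'_{j+i+l}(t\ee^T)$. By \eqref{eq:R} and \eqref{eq:cov},
\begin{equation}\label{eq:covT}
\E\cG^{(j+i)}_{s\ee^T}\cG^{(j+i+l)}_{t\ee^T}=\sum_{|r|=j+i}g_0(x_r)-(s\wedge t)\ee^T\varphi_1\varphi_2,
\end{equation}
where
$$g_0(x):=\sum_{|w|=l}\big(\ee^{-x(s+(t-s)_+p_w)}-\ee^{-x(s+tp_w)}\big)\in[0,(s\wedge t)x\ee^{-sx}].$$
Note that $\ee^T\varphi_1=\sum_{|r|=j+i}x_r\ee^{-sx_r}$ and $\ee^T(1-\varphi_1)=\sum_{|r|=j+i}x_r(1-\ee^{-sx_r})$, and similarly for $\varphi_2$.

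In case (a), \eqref{eq:llt} gives $\ee^T\varphi_1,\ee^T\varphi_2=O(V_T)$. By \eqref{eq:small}, the last term in \eqref{eq:covT} is $o(V_T)$. The claim follows from \eqref{eq:llt} for $g_0$ and the formula
$$\int_0^\infty(1-\ee^{-ux})x^{-\theta-1}\dd x=|\Gamma(-\theta)|u^\theta,\qquad\theta\in(0,1).$$

In case (b), use \eqref{eq:tilt} with $\theta=1$. If $\hat g$ is bounded and has limits at $0$ and $\infty$, then the expectation in \eqref{eq:tilt} tends to the average of these limits, by the central limit theorem. Hence $\varphi_1,\varphi_2\to1/2$ and $\ee^{-T}\sum_rg_0(x_r)\to(s\wedge t)/2$. This gives $c=(s\wedge t)/4$.

In cases (c) and (d), we use $\sum_rx_r=\ee^T$ to rewrite the right-hand side of \eqref{eq:covT} as
\begin{equation}\label{eq:covT2}
\sum_{|r|=j+i}g_1(x_r)-(s\wedge t)\ee^T(1-\varphi_1)(1-\varphi_2),
\end{equation}
where
$$g_1(x):=\big(g_0(x)-(s\wedge t)x\big)+(s\wedge t)x(1-\ee^{-sx})+(s\wedge t)\sum_{|w|=l}xp_w(1-\ee^{-txp_w}).$$
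Each of the three summands is $O(x\wedge x^2)$. We have $\ee^T(1-\varphi_1),\ee^T(1-\varphi_2)=O(V_T)$. In case (c) this follows from \eqref{eq:llt}, and in case (d) from \eqref{eq:tilt} with $\theta=2$. By \eqref{eq:small}, the last term in \eqref{eq:covT2} is $o(V_T)$.

In case (c), apply \eqref{eq:llt} to $g_1$. The stated covariance results from the formulas, valid for $\theta\in(1,2)$,
$$\int_0^\infty(\ee^{-ux}-1+ux)x^{-\theta-1}\dd x=\Gamma(-\theta)u^\theta,\qquad\int_0^\infty(1-\ee^{-ux})x^{-\theta}\dd x=\theta\Gamma(-\theta)u^{\theta-1}.$$

In case (d), use \eqref{eq:tilt} with $\theta=2$. The function $x^{-2}g_1(x)$ is bounded and vanishes at infinity. By Taylor's formula it tends to $(s\wedge t)^2m(2)^l/2$ as $x\to0$. If $a>1/\mu(2)$, then $T-\Xi_{j+i}\to-\infty$ in probability, and the expectation in \eqref{eq:tilt} tends to this value. If $a=1/\mu(2)$, it tends to half of this value, by the central limit theorem.

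\smallskip
\noindent{\sc Step 4: tightness.} Let $0<t_0\le s\le t\le t_1$. By Lemma \ref{lem:kernel}(a),
$$V_T^{-1}\E\big(\cG^{(j+i)}_{t\ee^T}-\cG^{(j+i)}_{s\ee^T}\big)^2\le(t-s)V_T^{-1}\ee^T\min\big(\Phi'_{j+i}(t_0\ee^T),\,2-2\Phi'_{j+i}(t_1\ee^T)\big).$$
By Step 3, the coefficient of $t-s$ stays bounded as $T\to\infty$. Here we use the first entry of the minimum in cases (a) and (b), and the second in cases (c) and (d). Since the processes are Gaussian, Kolmogorov's criterion gives tightness in the space of continuous functions on $[t_0,t_1]$. This completes the proof. \qed

\end{document}
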